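\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hphi}{\widehat{\varphi}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[The Smoothest Wavelets with a Large Dilation]{The Smoothest Wavelets with a Large Dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S(N,\ell)$ be the supremum of the Sobolev exponents of the
orthonormal scaling functions with integer dilation $N$ and support
of length at most $\ell$. We prove that
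$$\frac{S(N,\ell)}{\ell}=1-\frac{\log\log N-\gamma+o(1)}{\log N},
\quad (N\to\infty,\ \ell/\log N\to\infty),$$
where $\gamma$ is Euler's constant. We also show that the infimum,
over all integer dilations, of the support length of a $C^r$
orthonormal scaling function is $r+1$, the same as for splines.
\end{abstract}
\maketitle
\tableofcontents

\section{\label{intro}Introduction}
How smooth can an orthonormal wavelet with a support of given length
be? This question has accompanied compactly supported wavelets since
their construction in \cite{Dau88}. It has been approached through
ergodic theory (\cite{CoCo92}, \cite{PoWe08}), the spectrum of the
transfer operator (\cite{Eir92}, \cite{Vil92}), explicit families of
filters (\cite{Dau93}, \cite{Vol95}, \cite{LeZa98}, \cite{ShSu98})
and numerical optimization (\cite{HeWe96}, \cite{Oja01}). Our
objective is to answer it for large dilations.

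We use the Fourier transform
$\widehat f(\xi)=\int f(x)e^{-2\pi ix\xi}\,dx$. Let $N\geq2$ be an
integer. A \emph{scaling function of scale $N$} will be a compactly
supported $\varphi\in L^2(\R)$, possibly complex valued, such that
\begin{equation}\label{refine}
\hphi(N\xi)=m_0(\xi)\hphi(\xi),\quad \hphi(0)=1,
\end{equation}
for a trigonometric polynomial $m_0$ of period $1$, and such that the
integer translates of $\varphi$ are orthonormal. The last condition
means that
\begin{equation}\label{ortho}
\sum_{j\in\Z}|\hphi(\xi+j)|^2=1,\quad(\xi\in\R),
\end{equation}
the series being locally uniformly convergent. It implies that
$P=|m_0|^2$ satisfies
\begin{equation}\label{qmf}
\sum_{j=0}^{N-1}P\left(\xi+\frac jN\right)=1,\quad P(0)=1.
\end{equation}
Denote by $\ell(\varphi)$ the length of the smallest interval
containing the support of $\varphi$. The degree of $P$ is
$(N-1)\ell(\varphi)$. Put
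$$s(\varphi)=\sup\{s\,|\,\varphi\in H^s(\R)\},\quad
S(N,\ell)=\sup\{s(\varphi)\,|\,\varphi\text{ of scale }N,\
\ell(\varphi)\leq\ell\}.$$
The H\"older exponent of $\varphi$ lies between $s(\varphi)-\frac12$
and $s(\varphi)$, so the choice of the Sobolev scale does not affect
the slope $S(N,\ell)/\ell$ for large $\ell$.

One always has $s(\varphi)\leq\ell(\varphi)$. The B-splines satisfy
(\ref{refine}) and have $s=\ell-\frac12$, but, except for the Haar
function, they violate (\ref{ortho}). The known orthonormal families
are much less smooth. For $N=2$ the scaling functions of Daubechies
have asymptotic slope $\frac12-\frac{\log3}{4\log2}=0.1037\ldots$
(\cite{CoCo92}, \cite{Vol92}, \cite{LaSu00}), and Volkmer
\cite{Vol95} obtained a slope close to $0.19$. For $N\geq3$ the
direct analogues of the Daubechies filters \cite{Hel95} are worse:
their regularity grows only logarithmically with $\ell$ when $N$ is
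odd, and with a slope $O(N^{-2})$ when $N$ is even (\cite{BDS99},
\cite{Sun99}). Daubechies \cite[p.~338]{Dau92} asked whether linear
growth is possible beyond the dyadic case, and Shi and Sun
\cite{ShSu98} showed that it is, with a slope depending on $N$. This
left open the size of the best slope. We are not aware of an earlier
positive lower bound for it which is uniform in $N$, nor of an upper
bound for large $N$ better than $1$.

We will see (theorem \ref{main}) that the best slope is
\begin{equation}\label{slope}
1-\frac{\log\log N-\gamma+o(1)}{\log N},\quad(N\to\infty),
\end{equation}
where $\gamma=0.577\ldots$ is Euler's constant. Thus orthonormal
wavelets can be asymptotically as smooth as the B-splines of the same
support, and the second term in (\ref{slope}) is the exact cost of
orthogonality. We will also see (theorem \ref{short}) that any length
greater than $r+1$ is enough for a scaling function of class $C^r$.
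The Daubechies family needs a length of about $9.6\,r$ for large $r$.
Our results are asymptotic in $N$; they do not give the value of the
best slope for an individual scale such as $N=2$.

Both halves of (\ref{slope}) depend on the dynamics of
$\xi\mapsto N\xi$ on $\R/\Z$. A \emph{cycle} of $P$ is a periodic
orbit of this map on which $P=1$. The continuous fixed points of the
transfer operator with weight $P$ are indexed by the cycles, and the
periodization of $|\hphi|^2$ is the one that belongs to the cycle
$\{0\}$. This gives the following criterion of Cohen \cite{Co90}. For
arbitrary $N$ see \cite{BrJo02}, or \cite{Dut04}, proposition 2.11
and theorem 2.15.

\begin{theorem}\label{cohen}
Let $m_0$ be a trigonometric polynomial with $m_0(0)=1$. If
$P=|m_0|^2$ satisfies \textup{(\ref{qmf})} and its only cycle is
$\{0\}$, then $\hphi(\xi)=\prod_{j\geq1}m_0(\xi/N^j)$ defines a
scaling function of scale $N$.
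\end{theorem}

For the lower bound we construct filters to which this theorem
applies, with zeros of variable order at the points $j/N$. The idea
of giving up vanishing moments in exchange for regularity comes from
\cite{Dau93}, \cite{Vol95} and \cite{HeWe96}. For the upper bound we
test an arbitrary filter against an invariant measure, as in
\cite{CoCo92}. The main point is to find one measure which is
asymptotically extremal for all filters. There we will use a standard
compactness result (\cite{Hor83}, theorem 4.1.9).

\begin{theorem}\label{compact}
Let $f_n$ be subharmonic functions on a domain in $\C$, uniformly
bounded above on compact sets, which do not tend to $-\infty$ locally
uniformly. Then a subsequence converges in $L^1_{\rm loc}$ to a
subharmonic function $f$, and along it
$\limsup\sup_Bf_n\leq\sup_Bf$ for every compact set $B$.
\end{theorem}

\section{\label{analysis}Asymptotic analysis of the regularity}
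We write $\|x\|$ for the distance from $x$ to $\Z$. The letters $c,C$
denote positive constants which may change from line to line. It is
convenient to use the variable $x=N\xi$, so we put
$$F(x)=P(x/N).$$
This is a trigonometric polynomial of period $N$, and (\ref{qmf})
becomes $F(0)=1$, $\sum_{j=0}^{N-1}F(x+j)=1$.

We start with the classical fact that regularity forces zeros of the
filter (see \cite{Dau92}, \cite{Vil92}).

\begin{lemma}\label{sumrules}
Let $K\geq0$ be an integer and let $\varphi\in H^K(\R)$ be a scaling
function of scale $N$. Then $m_0$ vanishes to order at least $K+1$ at
$j/N$, $1\leq j\leq N-1$. In particular $\ell(\varphi)\geq K+1$.
\end{lemma}
\begin{proof}
Since $\varphi^{(K)}\in L^1(\R)$, we have $\hphi(\xi)=o(|\xi|^{-K})$.
By (\ref{ortho}) there is $\theta\in j/N+\Z$ with
$\hphi(\theta)\neq0$. Take $\xi\neq0$ with $\hphi(\xi)\neq0$. Then
$$\hphi(N^n\theta+\xi)=m_0(\theta+N^{-n}\xi)\,
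\hphi(\theta+N^{-n}\xi)\prod_{i=1}^{n-1}m_0(N^{-i}\xi),$$
and the last two factors have nonzero limits. Hence
$m_0(\theta+N^{-n}\xi)=o(N^{-nK})$. The last assertion follows by
counting the zeros of $P$.
\end{proof}

When $m_0$ vanishes to order at least $K$ at these points we write
\begin{equation}\label{factor}
P(\xi)=\left(\frac{\sin\pi N\xi}{N\sin\pi\xi}\right)^{2K}Q(\xi),
\quad G(x)=Q(x/N).
\end{equation}
Here $Q$ is a nonnegative trigonometric polynomial of degree
$(N-1)(\ell(\varphi)-K)$.

Next we describe a way to produce filters that lie below a prescribed
majorant outside the pass band.

\begin{definition}\label{adm}
Let $g(t)$ be a real polynomial of degree $m$ in $\cos(2\pi t/N)$. We
say that $g$ is \emph{admissible} of degree $m$ if
\begin{enumerate}
\item $0\leq g\leq1$ on $\R$ and $g(0)=1$;
\item $g(t+1)\leq g(t)$ for $-\frac12\leq t\leq\frac{N-1}2$;
\item $y\mapsto g(iy)$ is increasing on $[0,\infty)$;
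\item $g(\frac12)=0$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{construct}
If $g$ is admissible of degree $m$, then there is a real scaling
function $\varphi$ of scale $N$ with $\ell(\varphi)\leq m/(N-1)$, for
which $F$ is even and
\begin{equation}\label{majorant}
F(x)\leq g\left(x-\tfrac12\right),\quad
\left(\tfrac12\leq x\leq\tfrac N2\right).
\end{equation}
\end{proposition}
\begin{proof}
Consider the kernel
$$\kappa(t,y)=\frac1{2N}\,
\frac{\sin(2\pi t/N)}{\cosh(2\pi y/N)-\cos(2\pi t/N)}.$$
For $0<t<N$ we have
\begin{equation}\label{arctan}
\int_{-v}^v\kappa(t,y)\,dy=\frac1\pi\arctan
\left(\cot\frac{\pi t}N\tanh\frac{\pi v}N\right),\quad
\int_\R\kappa(t,y)\,dy=\frac12-\frac tN.
\end{equation}
Define, for all real $t$,
$$E(t)=\frac12-\frac tN+\int_\R\kappa(t,y)\,
\frac{g(t)-g(iy)}{g(iy)}\,dy.$$
The quotient of $g(t)-g(iy)$ by $\cosh(2\pi y/N)-\cos(2\pi t/N)$ is a
polynomial of degree $m-1$ in these two quantities. So the integral
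converges, and it is an odd trigonometric polynomial of period $N$
and degree at most $m$. In particular $E(-t)=1-E(t)$ and
$E(t+N)=E(t)-1$. It follows that
$$F(x)=E\left(x-\tfrac12\right)-E\left(x+\tfrac12\right)$$
is an even trigonometric polynomial of degree at most $m$, and that
$\sum_{j=0}^{N-1}F(x+j)=1$.

We check that $F\geq0$. By (\ref{arctan}), on $(0,N)$ we have $E=gJ$,
where $J(t)=\int_\R\kappa(t,y)g(iy)^{-1}dy$. The even function
$1/g(iy)$ decreases from $1$ to $0$ on $[0,\infty)$, so it is an
average of characteristic functions of intervals $[-v,v]$. By
(\ref{arctan}) again, $J$ is decreasing, $|J|<\frac12$ and
$J(N-t)=-J(t)$. Thus $|E|<\frac12$ on $(0,N)$, and $E(0)=\frac12$.
For $0\leq x\leq\frac12$ we get
$$F(x)=1-E\left(\tfrac12-x\right)-E\left(\tfrac12+x\right)>0,$$
and $F(0)=1$ because $g(\frac12)=0$. For $\frac12<x\leq\frac N2$ put
$t=x-\frac12$. Then $t<t+1\leq N-t$, so $|J(t+1)|\leq J(t)$. Also
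$g(t+1)\leq g(t)$. Therefore
$$0\leq F(x)=g(t)J(t)-g(t+1)J(t+1)\leq2g(t)J(t)\leq g(t).$$
This proves the positivity and (\ref{majorant}).

By the Fej\'er--Riesz theorem, $P(\xi)=F(N\xi)$ equals $|m_0(\xi)|^2$
for an $m_0$ with real coefficients and $m_0(0)=1$. Suppose
$P(\xi)=1$. Then $P$ vanishes at $\xi+j/N$ for $1\leq j\leq N-1$,
while $P>0$ on $[-\frac1{2N},\frac1{2N}]$. So $\|\xi\|\leq\frac1{2N}$
and $\|N\xi\|=N\|\xi\|$. Hence the only cycle is $\{0\}$, and theorem
\ref{cohen} applies.
\end{proof}

We first apply this with the length of the support fixed.

\begin{theorem}\label{short}
Let $K\geq1$ be an integer and $K<\ell<K+1$. There is $C=C(\ell)$
such that, for all large $N$,
$$K-\frac C{\log N}\leq S(N,\ell)\leq K.$$
Consequently, for each integer $r\geq0$, the infimum of
$\ell(\varphi)$ over the scaling functions of class $C^r$ of all
scales is $r+1$.
\end{theorem}
\begin{proof}
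The upper bound is contained in lemma \ref{sumrules}. Let
$n=\lfloor(\ell-K)N/(4K+4)\rfloor$, and define polynomials $T$ and
$U$ by
$$T(\cos\theta)=\left(\frac{\sin(n\theta/2)}{n\sin(\theta/2)}\right)^2,
\quad U(X)=\int_{-1}^XT^2\Big/\int_{-1}^1T^2.$$
The polynomial $U$ has degree $2n-1$ and is increasing on $\R$. Since
$\int_{-1}^1T^2\geq cn^{-2}$ and $T(\cos\theta)\leq(\pi/n\theta)^2$,
we have $U(\cos\theta)\leq C(n\theta)^{-2}$ for $0<\theta\leq\pi$.
The function
$$g(t)=\cos^{2K}(\pi t)\,U(\cos(2\pi t/N))^{K+1}$$
is admissible. Its degree is $KN+(K+1)(2n-1)$, which is at most
$(N-1)\ell$ for large $N$. Let $\varphi$ be given by proposition
\ref{construct}. By (\ref{majorant}),
$F(x)\leq Cx^{-2K-2}\sin^{2K}\pi x$ for $\frac12\leq x\leq\frac N2$,
with $C$ independent of $N$. So (\ref{factor}) holds, and
$G(x)\leq C(1+|x|)^{-2}$ for $|x|\leq\frac N2$. Hence
$$\sum_{j=0}^{N-1}Q(\xi+j/N)\leq C_1,$$
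with $C_1$ independent of $N$.

We conclude with the usual transfer operator estimate (\cite{Eir92},
\cite{Vil92}). The last inequality gives
$\int_0^1\prod_{i=0}^{j-1}Q(N^i\xi)\,d\xi\leq(C_1/N)^j$. On the set
$N^{j-1}\leq2|\xi|\leq N^j$ we have
$$|\hphi(\xi)|^2\leq\prod_{i=1}^jP(\xi/N^i)
\leq|\xi|^{-2K}\prod_{i=1}^jQ(\xi/N^i),$$
so the integral of $|\xi|^{2K}|\hphi|^2$ over this set is at most
$C_1^j$. Therefore $s(\varphi)\geq K-\log C_1/(2\log N)$.

Take $K=r+1$. For large $N$ we get $s(\varphi)>r+\frac12$, so
$\varphi\in C^r$. Conversely, a scaling function of class $C^r$
belongs to $H^r(\R)$, and $\ell(\varphi)\geq r+1$ by lemma
\ref{sumrules}.
\end{proof}

To let $\ell$ grow for a given $N$ we need better majorants. We
obtain them from $\cos^2\pi t$ by removing the zeros closest to the
origin. For an integer $0\leq n\leq N/4$ let
\begin{align*}
g_n(t)&=\prod_{j=n+1}^{N-n}
\left(1-\frac{\sin^2(\pi t/N)}{\sin^2(\pi(j-\frac12)/N)}\right)\\
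&=\cos^2(\pi t)\prod_{j=1-n}^n
\frac{\sin^2(\pi(j-\frac12)/N)}{\sin^2(\pi(t+\frac12-j)/N)}.
\end{align*}
The two expressions agree because the first one equals $\cos^2\pi t$
for $n=0$, and $\sin^2u-\sin^2v=\sin(u-v)\sin(u+v)$. The size of
$g_n$ is described by the function
$$\Omega(u)=\int_{-1}^1\log\left|1-\frac ut\right|dt
=(1+u)\log(1+u)+(1-u)\log|1-u|,\quad(u\geq0).$$
It is continuous and increasing, $\Omega(0)=0$, and
$\Omega(u)-2\log u\to2$ at infinity. In particular
$s\mapsto\Omega(e^s)$ is uniformly continuous on $\R$, and
$1+\Omega(u)\geq c\log(2+u)$.

\begin{lemma}\label{blocks}
The function $g_n$ has degree $N-2n$ and satisfies conditions
\textup{(i)--(iii)} of definition \ref{adm}. Fix $\tau>0$ and
$0<\delta<1$, and let $a=\frac1\pi\log N$, $n=\lceil a\tau\rceil$.
Then, as $N\to\infty$, uniformly for $x=au\in[\frac12,\frac N2]$,
$$\tfrac12\log g_n\left(x-\tfrac12\right)
\leq-a\tau\,\Omega(u/\tau)+o(a)(1+\Omega(u)).$$
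When $\tau<(1-\delta)u$, the term $\log|\sin\pi x|$ may be added to
the right-hand side.
\end{lemma}
\begin{proof}
The first formula for $g_n$ gives the degree, condition (iii),
$g_n(0)=1$, and $g_n\leq1$ on $[-\frac12,\frac12]$. The second gives
$g_n\geq0$ and
$$g_n(t+1)=g_n(t)\,
\frac{\sin^2(\pi(t+\frac12-n)/N)}{\sin^2(\pi(t+\frac12+n)/N)}.$$
Since $|\sin(u-v)|\leq\sin(u+v)$ for $u,v\in[0,\frac\pi2]$, we obtain
(ii), and then $g_n\leq1$ everywhere.

For $1-n\leq j\leq n$ we have $|x-j|\leq x+n\leq3N/4$. On
$[0,\frac{3\pi}4]$ we have
$0\leq\log(\theta/\sin\theta)\leq C\theta^2$. Thus
$$\tfrac12\log g_n\left(x-\tfrac12\right)\leq\log|\sin\pi x|
+\sum_{j=1-n}^n\log\frac{|j-\frac12|}{|x-j|}+Cn\frac{(x+n)^2}{N^2}.$$
If $\tau<(1-\delta)u$ and $N$ is large, then $x\geq n+1$, and every
$|x-j|$ is at least $1$. Otherwise we give up the first term. Since
$|\sin\pi x|\leq\pi|x-j|$, this pays for replacing $|x-j|$ by
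$\max(|x-j|,\frac12)$, up to a constant. In both cases, comparing the
sum with the integral over $[-n,n]$ on the intervals of monotonicity
of the numerator and of the denominator, we bound it by
$$-n\Omega(x/n)+C\log(2+x+n).$$
By the uniform continuity,
$n\Omega(x/n)\geq a\tau\Omega(u/\tau)-o(a)$. Next,
$\log(2+x+n)\leq\log(2+u)+O(\log a)$. Finally $(x+n)^2/N^2=o(1)$ for
$x\leq\sqrt N$, while for $x>\sqrt N$ this quantity is bounded and
$\Omega(u)\to\infty$. So all the errors are $o(a)(1+\Omega(u))$.
\end{proof}

We will multiply together functions $g_n$ with different $n$. The
number of zeros removed at the point $au$ will be approximately
proportional to $\eta(u)$, where, for $u>0$,
$$\eta(u)=\frac12\int_0^\infty\log\left(1+\frac{h^2}{u^2}\right)e^{-h}dh,
\quad
\Phi(u)=\frac12\int_0^\infty\log\left(1+\frac{u^2}{h^2}\right)e^{-h}dh.$$
The function $\eta$ decreases from $\infty$ to $0$, and $\Phi$ is
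positive and increasing. Since
$\int_0^\infty e^{-h}\log h\,dh=-\gamma$,
\begin{equation}\label{euler}
\Phi(u)=\eta(u)+\log u+\gamma.
\end{equation}
We denote the Poisson kernel by $p_h(t)=h/(\pi(t^2+h^2))$.

\begin{lemma}\label{profile}
For every $\varepsilon>0$ there are $0<\delta<1$ and
$\tau_1,\dots,\tau_I>0$ such that
$\sigma=\frac{2\delta}\pi\sum_i\tau_i>1$ and, for all $u>0$,
\begin{gather}
\delta\,\#\{i\,|\,\tau_i\geq(1-\delta)u\}\leq\eta(u)+\varepsilon,
\label{count}\\
\frac\delta\pi\sum_{i=1}^I\tau_i\Omega(u/\tau_i)
\geq\Phi(u)-\varepsilon+\frac{\sigma-1}2\,\Omega(u).\label{pot}
\end{gather}
\end{lemma}
\begin{proof}
An integration by parts gives
$\eta(t)=\pi\int_0^\infty p_h(t)e^{-h}dh$. Also
$\int_\R p_h(t)\log|1-u/t|\,dt=\frac12\log(1+u^2/h^2)$. Let $\tau(v)$
be the inverse function of $\eta$. By Fubini's theorem,
$\int_0^\infty\tau(v)\,dv=\frac\pi2$ and
$$\Phi(u)=\frac1\pi\int_\R\eta(|t|)\log\left|1-\frac ut\right|dt
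=\frac1\pi\int_0^\infty\tau(v)\,\Omega(u/\tau(v))\,dv.$$
Put $\chi_\tau(u)=\tau(\Omega(u/\tau)-\Omega(u))$. As $\Omega(e^s)$
is uniformly continuous, $\tau\mapsto\chi_\tau$ is continuous in the
supremum norm, and
$$\sup_u|\chi_\tau(u)|\leq C\tau(1+|\log\tau|)
\leq C(\tau^{1/2}+\tau^{3/2}).$$
The decreasing function $\tau(v)^{1/2}+\tau(v)^{3/2}$ is integrable,
because $\eta(t)=O(\log\frac1t)$ at $0$ and $\eta(t)=O(t^{-2})$ at
infinity. Take $\tau_i=\tau(i\delta)$ for $1\leq i\leq\delta^{-2}$.
By dominated convergence, as $\delta\to0$,
$$\frac{2\delta}\pi\sum_i\tau_i\to1,\qquad
\frac\delta\pi\sum_i\chi_{\tau_i}\to\Phi-\tfrac12\Omega
\quad\text{uniformly on }(0,\infty).$$
Append to the list the least number of terms equal to $1$ that makes
$\sigma>1$. This number is $o(1/\delta)$. Since $\chi_1=0$, the
second limit is unchanged, and it gives (\ref{pot}) for small
$\delta$. The left-hand side of (\ref{count}) is at most
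$\eta((1-\delta)u)+o(1)$. By (\ref{euler}), $\eta(u)+\log u$ is
increasing, so $\eta((1-\delta)u)\leq\eta(u)-\log(1-\delta)$. This
gives (\ref{count}).
\end{proof}

\begin{proposition}\label{lower}
For every $\varepsilon>0$ there are $N_0$ and $C_0$ with the
following property. For each $N\geq N_0$ and each integer $\ell\geq1$
there is a real scaling function $\varphi$ of scale $N$ with
$\ell(\varphi)\leq\ell$ and $\hphi(\xi)=O(|\xi|^{-s})$, where
$$s=\ell\left(1-\frac{\log\log N-\gamma+4\varepsilon}{\log N}\right)-C_0.$$
\end{proposition}
\begin{proof}
In this proof the constants, and the meaning of ``$N$ large'', depend
only on $\varepsilon$. Take $\delta,\tau_1,\dots,\tau_I$ from lemma
\ref{profile} and let
$$a=\frac{\log N}\pi,\quad n_i=\lceil a\tau_i\rceil,\quad
\nu=\left\lceil\frac{\delta\ell}{\log N}\right\rceil,\quad M=\nu I.$$
We have $M\leq I\delta\ell/\log N+I$, so $s\leq\ell-M$ if $C_0\geq I$
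and $N$ is large. If $\ell\leq M$, then $s\leq0$ and the Haar
function will do. Assume $\ell>M$. Then
$$g=g_0^{\ell-M}\prod_{i=1}^Ig_{n_i}^\nu$$
is admissible. Its degree is $N\ell-2\nu\sum n_i$, and
$2\nu\sum n_i\geq\sigma\ell>\ell$. Proposition \ref{construct} gives
a scaling function $\varphi$ with $\ell(\varphi)\leq\ell$. We claim
that the weight
$$V(x)=\|x\|^{\ell-M}\max\left(\|x\|,\frac1{2N}\right)^M$$
satisfies
\begin{equation}\label{subaction}
\sqrt{F(x)}\,V(x/N)\leq N^{-s}V(x),\quad(x\in\R).
\end{equation}

It is enough to consider $0\leq x\leq\frac N2$. For $x\leq\frac12$
the claim follows from $F\leq1$ and $V(x/N)\leq N^{M-\ell}V(x)$. Let
$x=au\geq\frac12$, and put
$M_u=\nu\,\#\{i\,|\,\tau_i\geq(1-\delta)u\}\leq M$. We combine
(\ref{majorant}), lemma \ref{blocks} and (\ref{pot}). The last term
in (\ref{pot}) absorbs the errors that are proportional to
$\Omega(u)$, and we obtain
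$$\tfrac12\log F(x)\leq(\ell-M_u)\log|\sin\pi x|
-\frac{\nu\log N}\delta\,(\Phi(u)-2\varepsilon).$$
Now $\ell\leq\delta^{-1}\nu\log N\leq\ell+\delta^{-1}\log N$, and
$$|\sin\pi x|^{\ell-M_u}\leq\pi^\ell\|x\|^{\ell-M_u}
\leq\pi^\ell(2N)^{M_u}V(x).$$
By (\ref{count}), for large $N$,
$$M_u\log(2N)\leq\ell(\eta(u)+\varepsilon)+I\log N+M\log2
\leq\ell(\eta(u)+2\varepsilon)+C\log N.$$
Finally $V(x/N)=(au/N)^\ell$. Altogether
$$\sqrt{F(x)}\,V(x/N)\leq N^{C-\ell}\,V(x)\,
\exp\Big(\ell\big(\log(\pi a)+\log u+\eta(u)-\Phi(u)+4\varepsilon\big)\Big).$$
By (\ref{euler}) the exponent equals
$\ell(\log\log N-\gamma+4\varepsilon)$. This proves
(\ref{subaction}) for $C_0\geq C$.

Inequality (\ref{subaction}) says that
$|m_0(\xi)|V(\xi)\leq N^{-s}V(N\xi)$. If
$N^{j-1}\leq2|\xi|\leq N^j$, iterating it gives
$$|\hphi(\xi)|\leq\prod_{i=1}^j|m_0(\xi/N^i)|
\leq N^{-js}\frac{V(\xi)}{V(\xi/N^j)}\leq(2N)^\ell N^{-js}.$$
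\end{proof}

We now show that no filter does better. The link between regularity
and invariant measures is the following version of an argument from
\cite{CoCo92}.

\begin{lemma}\label{invariant}
Let $\varphi\in H^K(\R)$ be a scaling function of scale $N$, with
$K\geq1$ an integer, and let $Q$ be as in \textup{(\ref{factor})}.
Let $\mu$ be a probability measure on $\R/\Z$, invariant under
$\xi\mapsto N\xi$, with $\int\log\|\xi\|\,d\mu>-\infty$. Then
$\int\log Q\,d\mu\leq0$.
\end{lemma}
\begin{proof}
By (\ref{ortho}) and compactness there is $c>0$ such that every point
of $\R/\Z$ has a representative $\xi$ with $|\hphi(\xi)|\geq c$. For
such $\xi\notin\Z$,
$$c^2\left(\frac{\sin\pi N^n\xi}{N^n\sin\pi\xi}\right)^{2K}
\prod_{i=0}^{n-1}Q(N^i\xi)\leq|\hphi(N^n\xi)|^2\leq C|N^n\xi|^{-2K}.$$
So $\sin^{2K}(\pi N^n\xi)\prod_{i<n}Q(N^i\xi)$ is bounded on $\R/\Z$,
uniformly in $n$. Take logarithms, integrate with respect to $\mu$,
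divide by $n$ and let $n\to\infty$.
\end{proof}

Our measure will have independent digits, with a law built from
Poisson kernels. To estimate its logarithmic potential we need some
notation. Write $f^\circ(x)=\sum_{j\in\Z}f(x+jN)$, and
$$k(z)=\log|2\sin(\pi z/N)|,\quad\lambda(x)=\log|2\sin\pi x|.$$
Let $\partial$ be the derivative with respect to the imaginary part
of the variable. For real $x$ and $h>0$,
\begin{equation}\label{dk}
\partial k(x+ih)=\pi p_h^\circ(x)=\frac\pi N\,
\frac{\sinh(2\pi h/N)}{\cosh(2\pi h/N)-\cos(2\pi x/N)}
\leq\frac1h+\frac\pi N.
\end{equation}
On the closed upper half-plane
$k(z)-\pi\im z/N=\log|1-e^{2\pi iz/N}|$. This function has mean zero
on horizontal lines and is the Poisson integral of its boundary
values, so
\begin{equation}\label{poisson}
\int_\R p_v(t)k(z+t)\,dt=k(z+iv)-\frac{\pi v}N,\quad(\im z\geq0,\ v>0).
\end{equation}
Recall also that $\sum_{d\in\Z}p_h(d)=\coth\pi h$. From here to the
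end of the proof of proposition \ref{upper}, the constants $c,C$ are
absolute.

\begin{lemma}\label{quadrature}
For $h\geq1$ and $x\in\R\setminus\Z$,
$$\sum_{d\in\Z}p_h(d)k(x+d)=\coth(\pi h)\left(k(x+ih)-\frac{\pi h}N\right)
+p_h^\circ(x)\lambda(x)+\Delta(x),$$
where $|\Delta(x)|\leq C(p_h^\circ(x)+1/N)$.
\end{lemma}
\begin{proof}
The left-hand side is $\sum_{d=0}^{N-1}p_h^\circ(d)k(x+d)$. The
logarithmic singularities on the two sides cancel, so $\Delta$
extends continuously to $\R$. We have the identity
\begin{multline*}
\sum_{d=0}^{N-1}p_h^\circ(d)\,\frac\pi N\cot\frac{\pi(x+d)}N\\
=\frac{\pi\coth\pi h}{2N}
\left(\cot\frac{\pi(x+ih)}N+\cot\frac{\pi(x-ih)}N\right)
+\pi p_h^\circ(x)\cot\pi x.
\end{multline*}
Indeed, both sides are odd, $N$-periodic meromorphic functions,
bounded as $|\im x|\to\infty$. They have simple poles with the same
residues at the integers, and the residues on the right cancel at
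$\pm ih$. The identity shows that $\Delta'=-(p_h^\circ)'\lambda$.

Let $\Delta_1(x)=-\int_{-\infty}^xp_h'\lambda$. The integrand is odd,
so $\Delta_1(x)=\int_{|x|}^\infty p_h'\lambda$. Since
$|p_h'(t)|\leq Ch(|t|+h)^{-3}$, and $\lambda$ is $1$-periodic and
locally integrable,
$$|\Delta_1(x)|\leq C\sum_{j\geq0}\frac h{(|x|+j+h)^3}\leq Cp_h(x).$$
The difference $\Delta-\Delta_1^\circ$ is constant, and we compute it
by averaging over a period. The left-hand side in the statement and
the first term on the right have mean zero. The means of
$p_h^\circ\lambda$ and of $\Delta_1^\circ$ are $O(1/N)$.
\end{proof}

For large $N$ we choose the parameters
$$\Lambda=\log N+\sqrt{\log N},\quad
\alpha=\frac{\log N+2\sqrt{\log N}}\pi,\quad
b=\frac{\log N}{(\log\log N)^2}.$$
Let $d\omega(h)=\alpha^{-1}e^{-(h-b)/\alpha}dh$, a probability
measure on $[b,\infty)$. By the expansion of the exponential integral
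at the origin,
\begin{equation}\label{A}
A:=\alpha\int\frac{d\omega(h)}h=\log\frac\alpha b-\gamma+o(1)
=O(\log\log\log N).
\end{equation}
Put
$$\beta=\frac{Ab}\alpha,\quad\rho_0=\int p_h\,d\omega(h),\quad
\rho=\rho_0-\beta p_b.$$
Since $hp_h(x)$ increases with $h$, we have $\rho\geq0$. Moreover
\begin{equation}\label{Z}
Z:=\sum_{d\in\Z}\rho(d)=\int\coth(\pi h)\,d\omega(h)-\beta\coth\pi b
=1-\beta+O(e^{-2\pi b}).
\end{equation}
Let $d_1,d_2,\dots$ be independent random digits that take the value
$d\in\{0,\dots,N-1\}$ with probability $\rho^\circ(d)/Z$, and let
$$Y=\sum_{j\geq1}d_jN^{-j}\in[0,1].$$
The law of $Y$ modulo $1$ is invariant under $\xi\mapsto N\xi$.

\begin{proposition}\label{test}
For large $N$ we have $\E\log\|x+Y\|\geq-\Lambda$ for all $x\in\R$.
Moreover, for all $w$ with $\im w\geq0$,
\begin{equation}\label{key}
Z\,\E\,k(w+NY)\geq
\E\left[Zk(w+Y+ib)+\frac{\Lambda\beta}\pi\,\partial k(w+Y+ib)\right]
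-\frac{\pi\alpha+Cb}N.
\end{equation}
\end{proposition}
\begin{proof}
By (\ref{dk}), each digit has probability at most
$$\vartheta=\frac1Z\left(\frac A{\pi\alpha}+\frac1N\right)
=O\left(\frac A{\log N}\right).$$
The event $\|x+Y\|\leq N^{-n}$ leaves at most four choices for
$(d_1,\dots,d_n)$. Hence
$$-\E\log\|x+Y\|\leq\Big(1+4\sum_{n\geq1}\vartheta^n\Big)\log N
=\log N+O(A)\leq\Lambda.$$

Integrate the formula of lemma \ref{quadrature} with respect to
$\omega$, and subtract $\beta$ times the formula for $h=b$. Since
$\beta p_b\leq\rho_0$, the total error is at most
$C(\rho_0^\circ+1/N)$. By (\ref{Z}), the terms containing $\coth$ add
up to
$$Z\left(k(x+ib)-\frac{\pi b}N\right)+\int\coth(\pi h)
\left(k(x+ih)-k(x+ib)-\frac{\pi(h-b)}N\right)d\omega(h).$$
Here $k(x+ih)\geq k(x+ib)$ and $1\leq\coth\pi h\leq\coth\pi b$. Also
$\int(h-b)\,d\omega=\alpha$ and, by (\ref{dk}),
$$\int\big(k(x+ih)-k(x+ib)\big)\,d\omega(h)
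=\pi\int_b^\infty p_h^\circ(x)e^{-(h-b)/\alpha}\,dh
=\pi\alpha\rho_0^\circ(x).$$
We obtain, for $x\in\R\setminus\Z$,
\begin{equation}\label{comb}
\sum_{d\in\Z}\rho(d)k(x+d)\geq Zk(x+ib)+(\pi\alpha-C)\rho_0^\circ(x)
+\rho^\circ(x)\lambda(x)-\frac{\pi\alpha+Cb}N.
\end{equation}

Let $w$ be real, put $x=w+Y$ in (\ref{comb}) and take expectations.
Since $NY$ is the sum of $d_1$ and an independent copy of $Y$, the
left-hand side becomes $Z\,\E\,k(w+NY)$. From $|p_h'|\leq p_h/h$ we
get
$$\rho^\circ(w+y')\leq\rho^\circ(w+y)+\frac Cb\,\rho_0^\circ(w+y),
\quad(y,y'\in[0,1]).$$
As $\lambda(x)\geq\log\|x\|$, the first part of the proof gives
$$\E\,(\rho^\circ\lambda)(w+Y)\geq-\Lambda\max_{[w,w+1]}\rho^\circ
\geq-\Lambda\,\E\left(\rho_0^\circ-\beta p_b^\circ
+\frac Cb\,\rho_0^\circ\right)(w+Y).$$
The total coefficient of $\E\,\rho_0^\circ(w+Y)$ is now
$$\pi\alpha-C-\Lambda-C\Lambda/b=\sqrt{\log N}-O((\log\log N)^2),$$
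which is positive for large $N$. We drop this term. What remains is
(\ref{key}) for real $w$, by (\ref{dk}). To pass from $w$ to $w+iv$,
convolve with $p_v$ and use (\ref{poisson}) and $p_v*p_b=p_{v+b}$.
The same term $-Z\pi v/N$ appears on both sides.
\end{proof}

We will sum (\ref{key}) over the zeros of the filter. Let
$\varphi\in H^K(\R)$, with $K\geq1$ an integer, and put
$D=\ell(\varphi)-K$. By lemma \ref{sumrules}, $D\geq1$. The function
$G$ in (\ref{factor}) has $2(N-1)D$ complex zeros $\zeta_j$ modulo
$N$, and $\log|G(z)|=c_0+\sum_jk(z-\zeta_j)$ for a real number $c_0$.
Define
\begin{equation}\label{W}
W(z)=c_0+\sum_jk(z+w_j),\quad
w_j=-\operatorname{Re}\zeta_j+i|\im\zeta_j|.
\end{equation}
Because $|\sin(u+iv)|^2=\sin^2u+\sinh^2v$, we have $W=\log G$ on $\R$
and $W\geq\log|G|$ on the upper half-plane, where $W$ is harmonic.
The next lemma shows that (\ref{qmf}) forces $W$ to be large.

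\begin{lemma}\label{growth}
Consider a sequence of scaling functions as above, with $N\to\infty$
and $D\leq K\log\log N/\log N$. Then, uniformly for $y\in[0,1]$,
$$W(y+ib)\geq2K(\log(\pi b)-o(1)),\quad
b\,\partial W(y+ib)\geq2K\left(1-\frac C{\log b}\right).$$
\end{lemma}
\begin{proof}
The hypothesis gives $Db=o(K)$. Since $D\geq1$, also $K\to\infty$ and
$\log b=o(K)$. The function
$$\Theta(z)=\frac{F(z)}{\sin^{2K}\pi z}
=\frac{G(z)}{(N\sin(\pi z/N))^{2K}}$$
is holomorphic for $0<|z|<N$. As $0\leq F\leq1$ on $\R$, we have
$|F(z)|\leq e^{2\pi(K+D)|\im z|}$. Outside the discs of radius
$\frac14$ around the integers, $|\sin\pi z|\geq ce^{\pi|\im z|}$.
Using the maximum principle inside these discs, we get
\begin{equation}\label{thetaup}
|\Theta(z)|\leq C^Ke^{2\pi D(|\im z|+1)},\quad(1\leq|z|\leq N/2).
\end{equation}
On the other hand, $F(z)=1-\sum_{j=1}^{N-1}F(z+j)=1+O(z^{2K})$, so
$\Theta(z)-\sin^{-2K}\pi z$ is holomorphic at $0$. We compute a
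residue by integrating along the lines
$\operatorname{Re}z=\pm\frac12$, and obtain
\begin{equation}\label{thetalow}
\frac1{2\pi i}\int_{|z|=b}z\Theta(z)\,dz
=\operatorname*{Res}_{z=0}\frac z{\sin^{2K}\pi z}
=\frac1{2\pi}\int_\R\frac{dt}{\cosh^{2K}\pi t}\geq\frac c{\sqrt K}.
\end{equation}

For the $n$-th term of the sequence put
$f_n(z)=\frac1{2K}\log|\Theta(bz)|$. On each compact subset of
$\C\setminus\{0\}$ these functions are eventually subharmonic and, by
(\ref{thetaup}), eventually bounded above by an absolute constant. By
(\ref{thetalow}), $\max_{|z|=1}f_n\geq-o(1)$. Apply theorem
\ref{compact} on an increasing sequence of annuli. Every subsequence
of $(f_n)$ has a further subsequence converging in
$L^1_{\rm loc}(\C\setminus\{0\})$ to a subharmonic function $f$,
which is bounded above and has $\max_{|z|=1}f\geq0$. Then $f(e^z)$ is
subharmonic and bounded above on $\C$, so $f$ is a nonnegative
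constant. Consequently $\min(f_n,0)\to0$ in
$L^1_{\rm loc}(\C\setminus\{0\})$.

On the disc of center $i+y/b$ and radius $\frac12$ we have
$$W(bz)\geq\log|G(bz)|=2K\big(f_n(z)+\log(\pi b)+\log|z|+o(1)\big).$$
Average over this disc. Since $W(bz)$ and $\log|z|$ are harmonic
there, and $|i+y/b|\geq1$, we get the first inequality of the lemma.

For the second, note that $G(x)\leq(\pi x/\sin\pi x)^{2K}$ on $\R$.
By (\ref{poisson}),
$$W(y+i)\leq\int_\R p_1(t)\log G(y+t)\,dt+2\pi D\leq CK.$$
For $v\geq0$ the quantity $hp_{h+v}(x)$ increases with $h$. By
(\ref{dk}) and (\ref{W}), so does $h\,\partial W(y+ih)$. Therefore
$$b\,\partial W(y+ib)\log b\geq\int_1^b\partial W(y+ih)\,dh
=W(y+ib)-W(y+i)\geq2K(\log b-C).$$
\end{proof}

\begin{proposition}\label{upper}
For every $\varepsilon>0$ there is $N_0$ such that, if $N\geq N_0$,
$K\geq1$ is an integer and $\varphi\in H^K(\R)$ is a scaling function
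of scale $N$, then
$$\ell(\varphi)\geq
K\left(1+\frac{\log\log N-\gamma-\varepsilon}{\log N}\right).$$
\end{proposition}
\begin{proof}
Otherwise there is a sequence of scaling functions with $N\to\infty$
and
\begin{equation}\label{contra}
D\log N<K(\log\log N-\gamma-\varepsilon).
\end{equation}
By the first part of proposition \ref{test}, lemma \ref{invariant}
applies to the law of $Y$. It gives $\E\,W(NY)=\E\log Q(Y)\leq0$. Sum
(\ref{key}) over the points $w_j$ of (\ref{W}), whose number is less
than $2ND$, and add $Zc_0$ to both sides. Since $\beta=Ab/\alpha$, we
get
$$2D(\pi\alpha+Cb)\geq Z\,\E\,W(Y+ib)
+\frac\Lambda{\pi\alpha}\,A\,\E\big[b\,\partial W(Y+ib)\big].$$
Now use lemma \ref{growth}. By (\ref{A}) and (\ref{Z}), the
quantities $(1-Z)\log b$, $A/\log b$ and $A(1-\Lambda/(\pi\alpha))$
all tend to $0$. Hence
$$D(\pi\alpha+Cb)\geq K\big(\log(\pi b)+A-o(1)\big)
=K\big(\log\log N-\gamma-o(1)\big).$$
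As $\pi\alpha+Cb=\big(1+O((\log\log N)^{-2})\big)\log N$, this
contradicts (\ref{contra}).
\end{proof}

\begin{theorem}\label{main}
For every $\varepsilon>0$ there are $N_0$ and $C$ such that, for all
$N\geq N_0$ and all $\ell\geq1$,
$$\left|S(N,\ell)-\ell\left(1-\frac{\log\log N-\gamma}{\log N}\right)\right|
\leq\frac{\varepsilon\ell}{\log N}+C.$$
In particular, the lower and upper limits of $S(N,\ell)/\ell$ as
$\ell\to\infty$ both have the form \textup{(\ref{slope})}.
\end{theorem}
\begin{proof}
If $\hphi(\xi)=O(|\xi|^{-s})$, then $s(\varphi)\geq s-\frac12$. So
the lower bound follows from proposition \ref{lower}, applied with
$\varepsilon/4$ and $\lfloor\ell\rfloor$.

For the upper bound let $\ell(\varphi)\leq\ell$. We may assume that
$s(\varphi)>1$. Let $K$ be the largest integer smaller than
$s(\varphi)$, and put $t=(\log\log N-\gamma-\varepsilon/2)/\log N$.
By proposition \ref{upper}, for large $N$,
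$$s(\varphi)-1\leq K\leq\frac\ell{1+t}\leq\ell(1-t+t^2),$$
and $t^2\leq\varepsilon/(2\log N)$.
\end{proof}

The theorem can also be stated in terms of the wavelets. By a
\emph{wavelet system of scale $N$} we mean functions
$\psi_1,\dots,\psi_{N-1}$ given by
$\widehat\psi_i(N\xi)=m_i(\xi)\hphi(\xi)$, where $\varphi$ is a
scaling function of scale $N$ and the $m_i$ are trigonometric
polynomials such that the matrix $(m_i(\xi+j/N))_{i,j=0}^{N-1}$ is
unitary. The functions $N^{n/2}\psi_i(N^nx-j)$, $n,j\in\Z$, then form
an orthonormal basis of $L^2(\R)$.

\begin{corollary}\label{wavelets}
Theorem \ref{main} remains true if $S(N,\ell)$ is replaced by the
supremum of $\min_is(\psi_i)$ over the wavelet systems of scale $N$
with $\max_i\ell(\psi_i)\leq\ell$.
\end{corollary}
\begin{proof}
The unitarity gives
$$\sum_{i=1}^{N-1}|\widehat\psi_i(\xi)|^2=|\hphi(\xi/N)|^2-|\hphi(\xi)|^2.$$
By telescoping,
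$|\hphi(\xi)|^2=\sum_{n\geq1}\sum_i|\widehat\psi_i(N^n\xi)|^2$, and
therefore $\min_is(\psi_i)=s(\varphi)$. By Titchmarsh's convolution
theorem, the support of the inverse Fourier transform of $|\hphi|^2$
has convex hull $[-\ell(\varphi),\ell(\varphi)]$. So the same identity
shows that $\max_i\ell(\psi_i)\geq\ell(\varphi)$, and the new
supremum is at most $S(N,\ell)$.

Conversely, if the frequencies of $m_0$ lie in a block of $qN$
consecutive integers, with $q$ an integer, then $m_1,\dots,m_{N-1}$
can be chosen with frequencies in the same block (see \cite{Hel95}).
For the least such $q$ we have $qN-1\leq(N-1)(\ell(\varphi)+1)$, so
$$\ell(\psi_i)\leq\frac{qN-1+\ell(\varphi)}N<\ell(\varphi)+1.$$
Thus the new supremum is at least $S(N,\ell-1)$ for $\ell\geq2$. For
$1\leq\ell<2$ the Haar system shows that it is nonnegative. In both
cases the loss is absorbed by the constant $C$.
\end{proof}

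\end{document}
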